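# Quantum finite automata are universal for quantum logarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-way quantum finite automaton, in the model of Yakaryılmaz and Say, can carry out any quantum logspace computation once filler symbols, depending only on the input length, are inserted between the input letters. Precisely, a language is in BQL if and only if such a padded version of it is recognized by a quantum finite automaton with bounded error in polynomial time. Without a time bound, bounded-error automata recognize padded versions of all languages in PL. We deduce that some bounded-error polynomial-time quantum finite automaton cannot be simulated in space $o(\log n)$ by any probabilistic machine, or by any quantum machine with a classical input head, even with unbounded error and unlimited time. This space bound is optimal.

## 1. Introduction

A two-way quantum finite automaton (2QFA) has a finite control and one read-only head, which may be in superposition. The head position is formally a register of $\log n$ qubits. But the automaton can only shift this register by one, it has no clock or counter, and it needs the same head to read the input. We ask how much computation this allows.

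Write BQL for bounded-error polynomial-time quantum logspace, and PL for unbounded-error probabilistic logspace. Write $\mathrm{PrSPACE}(s)$ and $\mathrm{PrQSPACE}(s)$ for unbounded-error probabilistic and quantum space $O(s)$.

### Previous results

- Watrous [W1, W2] proved that, with algebraic amplitudes and unbounded error, quantum and probabilistic space coincide for constructible $s=\Omega(\log n)$. He asked about smaller $s$.
- Yakaryılmaz and Say [YS] proved $\mathrm{PrSPACE}(s)\subsetneq\mathrm{PrQSPACE}(s)$ for $s=o(\log\log n)$. They conjectured that their model, which allows general quantum operations and a superposed head, is stronger than the earlier variants.
- With bounded error, 2QFAs recognize nonregular languages [KW]. Automata with a classical head (2QCFAs) recognize palindromes in exponential time [AW], while bounded-error probabilistic machines need logarithmic space [FK]. Say [S1] recently obtained such separations in subexponential time.
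- Remscrim [R] showed that bounded-error polynomial-time 2QCFAs recognize only languages in L/poly, and cannot recognize palindromes.
- Le Gall, Nishimura and Yakaryılmaz [LNY] showed that bounded-error quantum machines with logarithmic space and no time bound recognize exactly PL.

To my knowledge, the unbounded-error question was open between $\log\log n$ and $\log n$. It was also open whether a superposed head adds any bounded-error recognition power when time is unrestricted.

### New results

A *skeleton* for length $n$ is a word over $\Gamma\cup\{*\}$ with exactly $n$ stars, where $\Gamma$ is a finite alphabet disjoint from $\{0,1\}$. Write $y[w]$ for the result of replacing the stars of $y$, in order, by the letters of $w$.

A *padding* is a map $\pi(w)=y_{|w|}[w]$ given by a sequence of skeletons over one alphabet. It is *logspace* or *polynomial-time* if $1^n\mapsto y_n$ is. Each input bit occurs once, and the filler carries no information about $w$ except its length.

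**Theorem 1.** Let $L\subseteq\{0,1\}^*$.

**(a)** $L\in\mathrm{BQL}$ if and only if, for some logspace padding $\pi$, the language $\pi(L)$ is recognized with bounded error in expected polynomial time by a 2QFA with rational amplitudes.

**(b)** If $L\in\mathrm{PL}$, then for some polynomial-time padding $\pi$, the language $\pi(L)$ is recognized with bounded error by a 2QFA with rational amplitudes, in expected exponential time.

There is no promise on the input. The error and time bounds also hold on incorrectly padded strings.

**Theorem 2.** There is a language $L^\ast\in\mathrm{DSPACE}(\log n)$, recognized with bounded error in expected polynomial time by a rational 2QFA, with the following properties.

**(a)** No probabilistic machine, and no quantum machine with a classical input head, recognizes $L^\ast$ in space $o(\log n)$. This holds even with unbounded error, arbitrary amplitudes and unlimited time.

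**(b)** Every quantum machine with restricted measurements that recognizes $L^\ast$ with bounded error in space $o(\log n)$ takes expected time $2^{n^{\Omega(1)}}$ on infinitely many input lengths.

Part (a) proves the conjecture of [YS] for the classical-head variants. Part (b) proves a time-bounded form of it for the variant of [KW, W1].

**Corollary 3.**

1. $\mathrm{PrSPACE}(s)\subsetneq\mathrm{PrQSPACE}(s)$ for every $s=o(\log n)$.
2. Bounded-error 2QFAs recognize strictly more languages than bounded-error 2QCFAs.
3. Let $\mathcal C$ be closed under logspace many-one reductions, for example L, BPL or L/poly. All languages of bounded-error polynomial-time rational 2QFAs lie in $\mathcal C$ if and only if $\mathrm{BQL}\subseteq\mathcal C$.

### The idea

We store the data in the head position and the program counter in the head's *energy*, that is, in an eigenvalue of a fixed unitary walk. Instructions are written along the tape, and each is resonant at one energy. An instruction acts on distant cells through a wave of that energy spread over the whole tape. Rare random kicks advance the energy without revealing the data. Each input bit tunes a small ring in or out of resonance.

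## 2. Model and cited tools

We construct unidirectional 2QFAs in the sense of [YS, Appendix A.2]. Such a machine has a finite state set, a direction $\mathrm{dir}(q)\in\{-1,0,1\}$ for each state, and a finite register alphabet. For each tape symbol $\gamma$ it has matrices $E_{\gamma,\omega}$ with $\sum_\omega E_{\gamma,\omega}^\dagger E_{\gamma,\omega}=I$. On a tape $z$ with endmarkers, one step has Kraus operators

$$|q,i\rangle\mapsto\sum_{q'}\langle q'|E_{z_i,\omega}|q\rangle\,|q',i+\mathrm{dir}(q')\rangle .$$

We say that the step *emits* $\omega$. Each register symbol means continue, accept or reject. Two branches interfere only if they have emitted the same sequence.

A deterministic routine is implemented by emitting the old state and the scanned symbol. Routines with disjoint states and register symbols can be concatenated. We use amplitudes in $\mathbb Q(i)$; a fair coin has amplitudes $(1+i)/2$. Separating real and imaginary parts doubles the state set, makes the amplitudes rational, and preserves all probabilities.

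A machine has a *classical input head* if the emitted symbol determines the move of that head. This includes probabilistic machines and the models of [AW, W2, R, S1]. Following [YS], a machine has *restricted measurements* if it is unidirectional and has only one continuing, one accepting and one rejecting register symbol.

We use five published results.

**T1** [FR]. If $L\in\mathrm{BQL}$, a logspace algorithm maps $w$ to a unitary circuit of Hadamard, CNOT and $T$ gates on $O(\log n)$ qubits. Running it on $|0\cdots0\rangle$ and measuring the first qubit decides $w$ with probability at least $2/3$.

**T2** [J, AO]. If $L\in\mathrm{PL}$, then $w\in L\iff F(w)>0$ for some GapL function $F$. That is, $F$ is the number of accepting minus the number of rejecting paths of a polynomial-time nondeterministic logspace machine.

**T3** [MW]. Fix a finite, inverse-closed, universal set of one-qubit gates. Given a one-qubit unitary to $O(\log(1/\eta))$ bits, one can compute a word in these gates that approximates it within $\eta$, up to a global phase. This takes time $\mathrm{polylog}(1/\eta)$ and space $O(\log(1/\eta))$.

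**T4** [Wa]. If $K\ge\nu$, then $K$ real polynomials of degree at most $\Delta$ in $\nu$ variables have at most $(4e\Delta K/\nu)^\nu$ strict sign patterns.

**T5** [H]. A family of Boolean vectors of VC dimension $K$ can be covered by $e(K+1)(2e/\theta)^K$ balls of relative Hamming radius $\theta$.

## 3. Projection programs

A *projection program* for inputs of length $n$ acts on $\mathbb R^m$, with coordinates $0,\dots,m-1$ and $m>n$. It consists of disjoint sets of coordinates $\mathrm{Acc}$ and $\mathrm{Rej}$, and a list of instructions of two kinds:

$$\mathrm{kill}(c)=I-|c\rangle\langle c|,\qquad \mathrm{query}(i)=I-w_i|i\rangle\langle i| .$$

Here $c$ is a real unit vector and $1\le i\le n$. The list does not depend on $w$.

Apply the instructions to $|0\rangle$. Let $a(w)$ and $b(w)$ be the squared norms of the result on $\mathrm{Acc}$ and $\mathrm{Rej}$. The *correct weight* is $a(w)$ if $w\in L$, and $b(w)$ otherwise.

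**Lemma 4.** There are projection programs, constructible from $1^n$ in logspace, such that:

(a) for $L\in\mathrm{BQL}$, the correct weight is at least $0.64$;

(b) for $L\in\mathrm{PL}$, we have $a+b\ge2^{-\mathrm{poly}(n)}$, and the correct weight is at least $0.9(a+b)$.

The entries of the vectors $c$ are explicit expressions in square roots, sines and cosines.

*Proof.* The answer for the empty input can be hard-wired, so let $n\ge1$. The *work coordinates* include $0$. They exclude $1,\dots,n$ and two scratch coordinates $s,s'$.

**(a)** *Step 1: reflections.* Make the circuit from T1 real by adding one qubit. Each gate is then a product of polynomially many explicit reflections $I-2|c\rangle\langle c|$.

For each time step, list all gates that could occur at that step. The circuit becomes a sequence of reflections depending only on $n$, each applied if and only if a logspace-computable condition on $w$ holds.

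*Step 2: conditions on single bits.* We use the Euler tour method of [LMT]. Each condition is computed by a logspace-constructible acyclic branching program. On input $w$, every non-sink vertex has one active outgoing edge, so the active edges form a forest. The condition holds exactly when the source and the accepting sink lie in the same tree.

Give each edge one *dart* at each endpoint, and give each vertex one extra dart. Let $P_w$ swap the two darts of every active edge and then cyclically permute the darts at every vertex. A transposition joining two different cycles merges them. Hence the cycles of $P_w$ are the dart sets of the trees.

Suppose there are $\Delta$ darts. Add a dart register, starting at the extra dart of the source, and a counter modulo $\Delta+1$, starting at zero. Repeat the following $\Delta$ times: apply $P_w$, and increment the counter if the register holds the extra dart of the accepting sink. Then apply the desired reflection, controlled on the counter being nonzero, and undo the $\Delta$ rounds.

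These operations are explicit products of reflections, each either unconditional or conditioned on one input bit. A reflection conditioned on $w_i=1$ is the unconditional one times the one conditioned on $w_i=0$. So the circuit is simulated exactly, on polynomially many work coordinates, by reflections that are unconditional or conditioned on some $w_i=0$.

*Step 3: projections.* For $k\ge2$ we have $1-\cos^k(\pi/k)\le5/k$.

To reflect $c$ conditioned on $w_i=0$, use interaction-free measurement [K]. Repeat $k$ times: rotate the plane of $c$ and $|i\rangle$ by $\pi/k$, which takes two reflections, and apply $\mathrm{query}(i)$. Work vectors orthogonal to $c$ are fixed. The vector $c$ goes to $-c$ if $w_i=0$, and to $\cos^k(\pi/k)\,c$ if $w_i=1$.

To reflect a vector $c\perp|s\rangle$ unconditionally, apply

$$\mathrm{kill}\big(\cos(j\pi/k')|s\rangle+\sin(j\pi/k')\,c\big),\qquad j=1,\dots,k'.$$

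This sends $c$ to $-\cos^{k'}(\pi/k')\,c$ and fixes the orthogonal complement of the plane.

All these maps are contractions, so errors add. Choose $k$, and then $k'$, polynomially large so that the final vector has error at most $0.01$. The correct weight is then at least $2/3-0.02$.

**(b)** Replace the function from T2 by $2F-1$. Then $1\le|F|\le2^h$ for some $h=\mathrm{poly}(n)$. In the manner of [BRS], put

$$f_\pm=\prod_{j=0}^h(F\pm2^j).$$

If $F>0$, then $f_+\ge1$ and $|f_-|\le f_+/3$. Indeed, every ratio $|F-2^j|/(F+2^j)$ is at most $1$, and the one with $2^j\le F<2^{j+1}$ is at most $1/3$. Symmetrically, if $F<0$, then $|f_-|\ge1$ and $|f_+|\le|f_-|/3$.

Compose configuration graphs in series and in parallel. This expresses $f_+$ and $f_-$ as weighted path sums from one source to two sinks in a logspace-constructible acyclic multigraph depending only on $n$. Every edge weight can be taken to be $\pm\lambda$ with $\lambda\in\{1,1-w_i\}$.

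Assign a work coordinate to each vertex, with $0$ for the source. Process the edges $v\to u$ in topological order by the update $x_u\leftarrow x_u\pm\lambda x_v$. We implement each update times the scalar $1/8$.

To *move* coordinate $u$ into an empty coordinate $t$, apply $\mathrm{kill}((|u\rangle-|t\rangle)/\sqrt2)$ and then $\mathrm{kill}(|u\rangle)$. This halves the value. An update has four steps; if $\lambda=1$, take $i=1$ and omit the query.

1. Apply $\mathrm{kill}((|v\rangle-|i\rangle)/\sqrt2)$ and $\mathrm{query}(i)$. Now $v$ holds $x_v/2$ and $i$ holds $\lambda x_v/2$.
2. Move $u$ to $s$. Apply $\mathrm{kill}((|s\rangle\mp|i\rangle)/\sqrt2)$ and $\mathrm{kill}(|i\rangle)$. Move $s$ to $u$, which now holds $(x_u\pm\lambda x_v)/8$.
3. Move $v$ to $s$ and back.
4. Move every other work coordinate to $s$, then to $s'$, and then back.

With $E$ edges, the two sinks receive the weights $a=64^{-E}f_+^2$ and $b=64^{-E}f_-^2$. ∎

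## 4. A time-independent process that runs a program

Fix a program with $g$ instructions and a number $\delta$ with $1/\delta$ a positive integer. Let $r$ be the least positive even integer with $2g(5/6)^{r/2}\le\delta$. Put

$$d=gr,\quad N=md,\quad \zeta=e^{2\pi i/d},\quad \mu=\frac{6N^3}{\delta},\quad p=\frac1{\mu+1},\quad \varepsilon=\frac{\sqrt N}{\mu}.$$

Assign the instructions, in order, to the *clock values* $x=0,\dots,d-1$, using $r$ consecutive values for each instruction.

There are $N$ *sites* $s=(j,x)$, with $0\le j<m$ and $x\in\mathbb Z_d$. Let $\sigma(j,x)=(j,x+1)$. Let $\tau$ be any $N$-cycle on the sites, and define $\iota(s)\in\mathbb Z_N$ by $s=\tau^{\iota(s)}(0,0)$. Each site has three *tracks*: data $\mathsf D$, bus $\mathsf B$ and resonator $\mathsf R$.

Define a unitary $A$ by

$$A|\mathsf D,(j,x)\rangle=\zeta^x|\mathsf D,(j,x)\rangle,\qquad A|\mathsf B,s\rangle=|\mathsf B,\tau s\rangle,\qquad A|\mathsf R,s\rangle=\pm|\mathsf R,\sigma s\rangle .$$

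The sign is negative exactly when $s=(j,0)$, $1\le j\le n$ and $w_j=0$. This is the only dependence on the input.

Define $H=\bigoplus_sH_s$, where $H_s$ acts on the tracks at $s=(j,x)$ and "h.c." denotes the adjoint term.

- If $x$ carries $\mathrm{kill}(c)$, then $H_s=c_j\zeta^{x\iota(s)}|\mathsf D\rangle\langle\mathsf B|+\text{h.c.}$
- If $x$ carries $\mathrm{query}(j)$, then $H_s=m^{-1/2}\zeta^{x^2}|\mathsf D\rangle\langle\mathsf R|+\text{h.c.}$
- Otherwise $H_s=0$.

We have $\|H\|\le1$ and $A^{2N}=I$.

**The process.** Start in $|\mathsf D,(0,0)\rangle$. In each *cycle*, with probability $1-p$ apply $U=Ae^{i\varepsilon H}$. With probability $p$ perform a *kick*, which is the following four-outcome projective measurement.

- On the data track with $x<d-1$: apply $\sigma$ and continue.
- On the data track with $x=d-1$ and $j\in\mathrm{Acc}$: accept.
- On the data track with $x=d-1$ and $j\in\mathrm{Rej}$: reject.
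- Anywhere else: fail.

We need a discrete form of the standard rotating-wave approximation.

**Lemma 5.** Suppose $A$ is unitary, $A^M=I$, and $H$ is Hermitian with $\|H\|\le1$. Let $\bar H=\sum_\lambda P_\lambda HP_\lambda$, summed over the spectral projections of $A$. For every integer $t\ge0$,

$$\big\|(Ae^{i\varepsilon H})^t-A^te^{i\varepsilon t\bar H}\big\|\le2\varepsilon M+t\varepsilon^2M.$$

*Proof.* Put $H^{(k)}=A^{-k}HA^k$. Then

$$(Ae^{i\varepsilon H})^t=A^te^{i\varepsilon H^{(t-1)}}\cdots e^{i\varepsilon H^{(0)}}.$$

Any $M$ consecutive operators $H^{(k)}$ sum to $M\bar H$. By Taylor's theorem, the product of $M$ consecutive factors is within $(\varepsilon M)^2/2$ of $I+i\varepsilon M\bar H$. The same is true of $e^{i\varepsilon M\bar H}$. There are at most $t/M$ full blocks. On each side, the remaining factors have product within $\varepsilon M$ of $I$. ∎

**Proposition 6.** Stop the process after the $d$-th kick, calling it unfinished if it has not ended. The distribution of (accept, reject, fail, unfinished) is within total variation distance $2\delta$ of $(a,b,1-a-b,0)$.

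*Proof.* Let $t_0,\dots,t_{d-1}$ be the numbers of applications of $U$ before the successive kicks. They are independent geometric variables with mean $\mu$.

Condition on them, and replace each $U^{t_x}$ by $A^{t_x}e^{i\varepsilon t_x\bar H}$. Replacing unitaries in a sequence of quantum operations changes the outcome distribution by at most the sum of their operator-norm differences. By Lemma 5 with $M=2N$, the expected sum is at most

$$d\cdot2N\varepsilon(2+\mu\varepsilon)\le6N^3/\mu=\delta .$$

It remains to analyze the modified process. The $\zeta^x$-eigenspace of $A$ has an orthonormal basis consisting of the vectors $|\mathsf D,(j,x)\rangle$, the bus wave

$$\beta_x=N^{-1/2}\sum_s\zeta^{-x\iota(s)}|\mathsf B,s\rangle,$$

and the resonator waves

$$\rho_{j,x}=d^{-1/2}\sum_{y\in\mathbb Z_d}\zeta^{-xy}|\mathsf R,(j,y)\rangle$$

for those $j$ whose ring has no negative sign. On a ring with a negative sign, $A^d=-I$, so that ring contributes nothing.

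Write $|\phi;x\rangle=\sum_j\phi_j|\mathsf D,(j,x)\rangle$. On this eigenspace, $\bar H$ equals:

- $N^{-1/2}\big(|c;x\rangle\langle\beta_x|+\text{h.c.}\big)$, if $x$ carries $\mathrm{kill}(c)$;
- $N^{-1/2}\big(|\mathsf D,(j,x)\rangle\langle\rho_{j,x}|+\text{h.c.}\big)$, if $x$ carries $\mathrm{query}(j)$ and $w_j=1$;
- $0$, if $x$ carries $\mathrm{query}(j)$ and $w_j=0$.

Let $I-Q$ be the instruction at $x$, and note that $\varepsilon t/\sqrt N=t/\mu$. In every case, the data component of $A^te^{i\varepsilon t\bar H}|\phi;x\rangle$ is

$$\zeta^{xt}\,\big|(I-Q)\phi+\cos(t/\mu)\,Q\phi;\ x\big\rangle .$$

The next kick advances this component to $x+1$, or measures it if $x=d-1$. The other components fail. In particular, the modified process ends by the $d$-th kick.

Up to a global phase, the $r$ clock values of one instruction therefore apply

$$I-Q+\Big(\prod_x\cos(t_x/\mu)\Big)Q .$$

For a geometric variable $t$ with mean $\mu\ge2$,

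$$\big|\mathbb E\,e^{2it/\mu}\big|=\frac1{|1+\mu(1-e^{2i/\mu})|}\le\frac1{\mu\sin(2/\mu)}\le\frac23 .$$

Hence $\mathbb E\cos^2(t/\mu)\le5/6$, and the product of $r$ cosines has expected absolute value at most $(5/6)^{r/2}$. Up to phase, the final unnormalized data vector is within expected distance $g(5/6)^{r/2}\le\delta/2$ of the program's output. This changes the outcome distribution by at most another $\delta$. ∎

## 5. A finite automaton that runs the process

The process has parameters depending on $n$. We now write them on the tape.

**Layout.** The tape has *walls* numbered $0,\dots,N$. Block $k$ lies between walls $k$ and $k+1$, and every block has the same length $\ell$. A wall symbol tells whether its number is odd or even, whether it is a multiple of $d$, and whether it is one of the two outer walls.

The finite control holds a classical routine state, an *orientation* (left or right), and a *colour* in

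$$\{\mathsf D,\mathsf B,\mathsf R\}\times\{\mathrm{walk},\mathrm{kick},\mathrm{acc},\mathrm{rej},\mathrm{fail}\}.$$

The second component of the colour is the *flag*. At walls, the orientation changes as follows.

- The colour $(\mathsf B,\mathrm{walk})$ reverses only at the outer walls.
- The colours $(\mathsf R,\mathrm{walk})$ and $(\mathsf D,\mathrm{kick})$ reverse only at multiples of $d$.
- All other colours reverse at every wall.

Each non-wall symbol names a unitary on the colours. The input letter $0$ multiplies $(\mathsf R,\mathrm{walk})$ by $-1$, and the letter $1$ does nothing. Each remaining symbol applies, to one pair of colours, the identity, one of

$$\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix},\qquad \frac15\begin{pmatrix}3+4i&0\\0&3-4i\end{pmatrix},$$

or an inverse of these. The two matrices are rotations of infinite order about different axes, so they generate a dense subgroup of $SU(2)$.

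**One cycle.** A cycle begins with flag walk, in the cell of a block next to its even wall, oriented away from that wall. It has three phases.

1. *Timer.* Keep the colour and orientation fixed, and walk randomly until a wall is reached. The probability of stepping forward is $1/2$ in the *fair* version and $1/4$ in the *biased* version. At an odd wall, reject. At an even wall, step back into the block.
2. *Gates.* Move forward to the odd wall, applying the gate in each cell. Apply the wall rule.
3. *Transport.* Move forward to the next even wall without applying gates. Apply the wall rule. Measure the flag, reset it to walk, and step forward.

The flags acc and rej halt the machine. The flag fail starts a deterministic routine that returns to the left endmarker and begins a new *trial*. Every trial starts in block $0$ with colour $(\mathsf D,\mathrm{walk})$.

Within a cycle, a step emits the routine state, any coin tosses, any measured flag, and the type of the scanned cell: odd wall, even wall or non-wall. It emits neither the track nor the orientation. Apart from the coin tosses and the flag measurement, it acts unitarily on colour and orientation. So the machine is well formed. Its state determines its direction, so it is unidirectional.

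Since all blocks have the same length, all branches meet odd and even walls at the same times. Thus the emitted symbols reveal nothing about the block or the colour except the measured flag.

**The shifts.** In a cycle not stopped by the timer, a colour that reverses at every wall returns to its own block. A colour that reverses only at multiples of $d$ advances one place along

$$jd\to jd+2\to\dots\to jd+d-2\to jd+d-1\to jd+d-3\to\dots\to jd+1\to jd .$$

Call this permutation $\sigma$, and identify block $\sigma^x(jd)$ with site $(j,x)$. In the same way, $(\mathsf B,\mathrm{walk})$ advances along a single $N$-cycle, which we take as $\tau$.

**The gates.** At site $s=(j,x)$ we want a unitary $G_s$ such that, for each track $\mathsf T$,

$$G_s|\mathsf T,\mathrm{walk}\rangle=\sqrt{1-p}\,\big(Z_se^{i\varepsilon H_s}|\mathsf T\rangle\big)|\mathrm{walk}\rangle+\sqrt p\,|\mathsf T,\mathrm{flag}(\mathsf T,s)\rangle .$$

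Here $Z_s$ multiplies $\mathsf D$ by $\zeta^x$ and $\mathsf R$ by the sign in the definition of $A$. The value $\mathrm{flag}(\mathsf T,s)$ is kick, acc, rej or fail, according to the four cases of a kick. With these gates, phases 2 and 3 perform exactly one cycle of the process in Section 4.

We build $G_s$ from five $SU(2)$ gates on pairs of colours, followed by the input sign:

- three rotations, which split off the amplitudes $\sqrt p$;
- the gate $e^{i\varepsilon H_s}$ on the walk colours;
- the gate $\mathrm{diag}(\zeta^x,\zeta^{-x})$ on $(\mathsf D,\mathrm{walk})$ and the unoccupied colour $(\mathsf B,\mathrm{kick})$.

The sign is supplied by a star in the last cell of block $(j,0)$, for $1\le j\le n$.

Put $T=d(\mu+1)/\delta$ and $\eta=\delta/T$. Use T3 to approximate each $G_s$ within $\eta$. To remove the global phase in T3, approximate a square root in $SU(2)$ of each of the five gates, and write the resulting word twice. This works because, for $V,W\in SU(2)$, the bound $\|V-e^{i\theta}W\|\le\eta'$ gives $|e^{2i\theta}-1|\le2\eta'$ by taking determinants, and hence $\|V^2-W^2\|\le4\eta'$.

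Write each word in the direction in which its block is traversed. Fill the blocks with identity gates to a common length $\ell$. Require $\ell\ge T/\delta$ in the fair version and $\ell\ge\log_3(T/\delta)$ in the biased version. This defines a skeleton $y$.

**Proposition 7.** On $y[w]$, the distribution of (accept, reject, restart) in one trial is within total variation distance $5\delta$ of $(a,b,1-a-b)$.

*Proof.* Proposition 6 contributes $2\delta$. By Markov's inequality, the $d$-th kick comes later than cycle $T$ with probability at most $\delta$. Over $T$ cycles, the gate approximations contribute at most $T\eta=\delta$. By the gambler's ruin formula, a timer rejects with probability $1/(\ell+1)$ in the fair version and at most $3^{-\ell}$ in the biased version. Over $T$ cycles, this contributes at most $\delta$. ∎

The timer is there to bound the running time on incorrect tapes. Call a string *well shaped* if its outer walls are exactly its first and last symbols, even and odd walls alternate, and all blocks are nonempty. Outer walls count as even. This is a regular condition.

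**Lemma 8.** On any well-shaped string of length $\Lambda$, the expected running time is $O(\Lambda^2)$ in the fair version and $2^{O(\Lambda)}$ in the biased version.

*Proof.* All colours reverse at the outer walls, so the head stays between them. The emitted sequence determines the routine state, and the coin tosses are independent of the quantum state.

A timer starts at distance $1$ from an even wall and rejects by the time it reaches distance $\Lambda$. Whatever the history, it therefore rejects with probability at least $1/\Lambda$ in the fair version and at least $4^{-\Lambda}$ in the biased version. Each cycle, including a possible restart, takes expected time $O(\Lambda)$. ∎

## 6. Checking the padding

We append the history of the computation that produced the skeleton. Histories are used as checkable padding in [S2]. Our equality test combines the two-speed technique of [KW] with interference of written strings, as in [YFSA].

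**Lemma 9.** Suppose four distinct cells $u,u',v,v'$ are uniquely marked, with $u<u'$, $v<v'$, $u<v$ and $u'<v'$. Let $X$ be the word strictly between $u$ and $u'$, and $Y$ the word strictly between $v$ and $v'$, each read through a fixed letter-to-letter map. A linear-time 2QFA routine passes with certainty if $X=Y$, and rejects with probability $1/2$ otherwise.

*Proof.* At $u$, split into two branches of equal amplitude.

- Branch 1 goes to $v$ and back to $u$ at full speed. It goes to $u'$ while emitting $X$. It then goes to $v'$ at half speed.
- Branch 2 goes to $v$ at half speed. It goes to $v'$ while emitting $Y$. It then goes to $u'$ and back to $v'$ at full speed.

All other steps on these routes emit a blank. Use fresh states for each leg, with two states for a half-speed leg. Since the marks are unique, the transitions that occur on each tape symbol are injective. Unused state–symbol pairs emit their own name and reject.

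At the end, send the two final states to

$$\tfrac{1+i}2\big(|\mathrm{pass}\rangle\pm|\mathrm{reject}\rangle\big)$$

and measure.

Both branches take $2(v-u)$ steps before their reading leg and $2(v'-u')$ steps after it. If $X=Y$, they emit the same sequence and arrive together, so the rejecting amplitudes cancel. If $X\ne Y$, they emit different symbols at some step before either finishes. They then cannot interfere, and each rejects with probability $1/2$. ∎

**Lemma 10.** Suppose a deterministic transducer computes skeletons $y_n$ from $1^n$ in polynomial time. There are words $h_n$ over a new alphabet, and a linear-time 2QFA routine that passes every string $y_n[w]h_n$ with certainty and rejects every other string with probability at least $3/4$. The words $h_n$ are computable in polynomial time, and in logspace if the transducer uses logspace.

*Proof.* Assume the tapes are one-way infinite and the run takes $t\ge3$ steps. Write its configurations $C_0,\dots,C_t$, including the output tape, as multitrack words. Their common width is one more than the least width containing all heads and nonblank cells throughout the run. Let $P_k$ be $C_k$ written above $C_{k+1}$, and put

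$$h_n=\#P_0\#P_1\#\cdots\#P_{t-1}\#,$$

with the marks needed below on an extra track. For a logspace transducer, any symbol of $h_n$ can be found in logspace by rerunning it.

A deterministic finite automaton checks that the first upper word is an initial configuration on a unary input, that each pair is a legal step, and that the last lower word is halting. It also checks the marks and the width convention: the last column is never used, and the preceding column is used somewhere.

Two equalities remain.

1. The lower track of $P_0\#\cdots\#P_{t-2}$ equals the upper track of $P_1\#\cdots\#P_{t-1}$.
2. The prefix before the history, with bits read as stars, equals the output in the last configuration.

Test each equality twice using Lemma 9. A string satisfying all the conditions contains the unique history for some $1^n$, so it is of the form $y_n[w]h_n$. ∎

**Proof of Theorem 1.** Take the program from Lemma 4 and the skeleton $y_n$ from Section 5. Put $\pi(w)=y_n[w]h_n$. The automaton checks deterministically that the prefix is well shaped, runs the check of Lemma 10, and then runs trials on the prefix. Strings outside the range of $\pi$ are rejected with probability at least $3/4$. Lemma 8 bounds the expected time on every string.

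For $L\in\mathrm{BQL}$, take $\delta=1/500$ and the fair timer. Then $N$, $\mu$, $T$, $1/\eta$ and $\ell$ are polynomial in $n$, so T3 makes $\pi$ logspace computable. By Proposition 7, the first trial already gives the correct answer with probability at least $0.63$.

For $L\in\mathrm{PL}$, take $\delta=2^{-\mathrm{poly}(n)}$ with $5\delta\le(a+b)/20$ on all inputs of length $n$, and use the biased timer. Then $N$, $\log\mu$, $\log(1/\eta)$ and $\ell$ are polynomial in $n$, so $\pi$ is computable in polynomial time. Trials are independent, so the final answer is correct with probability at least $0.85/1.05>0.8$.

In both cases, repetition and a majority vote reduce the error to any positive constant.

For the converse in (a), a quantum logspace machine stores the automaton's state and head position in $O(\log n)$ qubits. To simulate a step, it goes through the tape positions $k$ and, controlled on the head being at $k$, applies a fixed unitary dilation of $(E_{z_k,\omega})_\omega$. It then shifts the position, and measures and resets the register. Stop after a large constant multiple of the expected time. This shows that the automaton's language is in BQL. Since $\pi$ is a logspace reduction, so is $L$. ∎

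## 7. Lower bounds

We bound the VC dimension of what a small-space machine can compute across a cut. Consider tapes $\alpha\beta$, where $\alpha$ and $\beta$ range over finite sets of nonempty left and right parts.

**Lemma 11.** Attach a copy of $\mathbb C^D$ to every cell. Give their direct sum a norm for which the projections onto the left and right parts are contractions. Assume the following.

- $M$ is a linear contraction that sends each cell's space into those of that cell and its neighbours, by maps depending only on the cell's symbol.
- $\Phi(\psi)=\sum_k\Phi_k(\psi_k)$, where $\Phi_k$ is a real polynomial of degree at most two in the real and imaginary parts of $\psi_k$, depending only on the symbol in cell $k$.
- $\psi_0$ is a fixed vector in the first cell.

Fix $z\in\mathbb C$ with $|z|<1$, and $\lambda\in\mathbb R$. Consider the Boolean matrix whose $(\alpha,\beta)$ entry says whether

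$$\Phi\big((I-zM)^{-1}\psi_0\big)>\lambda .$$

Its rows have VC dimension $O(D^3)$, and so do its columns.

*Proof.* Write $\psi=(I-zM)^{-1}\psi_0=(\psi_L,\psi_R)$, and let $M_L,M_R$ be the diagonal blocks of $M$. Let $\xi\in\mathbb C^D$ be the part of $zM\psi_L$ that crosses the cut, and $\xi'$ the part of $zM\psi_R$ that crosses back. Then

$$\psi_L=(I-zM_L)^{-1}(\psi_0+\xi'),\qquad \psi_R=(I-zM_R)^{-1}\xi .$$

It follows that

$$\xi=c_\alpha+S_\alpha\xi',\qquad \xi'=S'_\beta\xi,\qquad \Phi(\psi)=Q_\alpha(\xi')+Q'_\beta(\xi),$$

where $Q_\alpha$ and $Q'_\beta$ have degree at most two. Each side is described by $\nu=O(D^2)$ real parameters.

The matrix $I-S_\alpha S'_\beta$ is invertible. Otherwise the same formulas, with $\psi_0=0$, would give a nonzero vector in the kernel of $I-zM$. By Cramer's rule,

$$|\det(I-S_\alpha S'_\beta)|^2\,(\Phi(\psi)-\lambda)$$

is a real polynomial of degree $O(D)$ in the parameters of the two sides.

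If $K$ columns are shattered, we obtain $K$ such polynomials in the left parameters that realize all $2^K$ patterns of positive and nonpositive values. Subtracting a small positive constant makes all these patterns strict. By T4, either $K<\nu$ or $2^K\le O(DK/\nu)^\nu$. Hence $K=O(D^3)$. The other direction is symmetric. ∎

**Proof of Theorem 2.** Let

$$\mathrm{IP}=\Big\{uv:\ |u|=|v|,\ \sum_i u_iv_i\text{ is odd}\Big\}.$$

This language is in deterministic logspace. Let $L^\ast=\pi(\mathrm{IP})$, with $\pi$ from Theorem 1(a). Then $L^\ast$ is also in deterministic logspace, since the padding can be recomputed and compared.

For $u,v\in\{0,1\}^k$, cut $\pi(uv)$ after the $k$-th input bit. The left part depends only on $u$, and the right part only on $v$. The total length is polynomial in $k$. A machine using sublogarithmic space therefore has $q=k^{o(1)}$ configurations of its control and work tapes on these inputs.

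Restrict its evolution to these configurations, which does not change the computation. Let $f(u,v)$ be its acceptance probability.

**(a)** With a classical input head, the state is a list of $q\times q$ matrices, one per cell. Use the sum of their trace norms. The continuing part $M$ of one step is completely positive and does not increase the trace, so it is a contraction. Let $\Phi$ be the real part of the linear functional giving the probability of accepting in the next step. As $z\uparrow1$,

$$\Phi\big((I-zM)^{-1}\psi_0\big)=\sum_{t\ge0}z^t\,\Phi(M^t\psi_0)\longrightarrow f(u,v).$$

With a strict or nonstrict cutpoint, $f$ is larger on every yes-instance than on every no-instance. There are finitely many pairs $(u,v)$. So for suitable $z<1$ and $\lambda$, the matrix in Lemma 11 is the inner product matrix.

That matrix shatters the $k$ columns indexed by unit vectors. With $D=q^2$ we get $k=O(q^6)=k^{o(1)}$, a contradiction.

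**(b)** With restricted measurements, the continuing state is a vector. Take $D=q$ and the Euclidean norm. Let $M$ be the continuing Kraus operator and $\Phi(\psi)=\|E_{\mathrm{acc}}\psi\|^2$. The machine is unidirectional, so vectors in different cells have orthogonal images under $E_{\mathrm{acc}}$. Thus $\Phi$ has the form required by Lemma 11.

Suppose the error is at most $1/2-\gamma$ and the expected time on these inputs is at most $T$. Put $\rho=1-\gamma/(4T)$ and $F_z=\Phi((I-zM)^{-1}\psi_0)$. Parseval's identity gives

$$f_\rho:=\sum_{t\ge0}\rho^{2t}\,\Phi(M^t\psi_0)=\mathop{\mathbb E}_{|z|=\rho}F_z .$$

We also have $0\le f-f_\rho\le2(1-\rho)T=\gamma/2$, and $0\le F_z\le(4T/\gamma)^2$ for $|z|=\rho$.

Let $\chi(u,v)$ be $1$ on yes-instances and $-1$ on no-instances. For uniform $u$ and $v$, we have $|\mathbb E\chi|=2^{-k}$. Hence

$$\mathbb E[\chi f_\rho]\ge\gamma/2-2^{-k}. \tag{1}$$

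By Lemma 11, each Boolean matrix $[F_z>\lambda]$ has VC dimension $k^{o(1)}$. Apply T5 with $\theta=2^{-\sqrt k}$. After changing at most a $\theta$ fraction of its entries, the matrix has at most $2^{k^{1/2+o(1)}}$ distinct rows, so it is a sum of that many rectangles.

The matrix $\chi$ is a Hadamard matrix, so its correlation with any rectangle is at most $2^{-k/2}$. For large $k$, therefore,

$$\big|\mathbb E\big[\chi\cdot[F_z>\lambda]\big]\big|\le2^{1-\sqrt k}.$$

Integrate over $0\le\lambda\le(4T/\gamma)^2$ and average over $z$. This gives

$$\mathbb E[\chi f_\rho]\le(4T/\gamma)^2\,2^{1-\sqrt k}.$$

Together with (1), it yields $T=\Omega(2^{\sqrt k/2})$. The input length is polynomial in $k$, so the claim follows. ∎

Corollary 3 follows from Theorems 1 and 2, the BQL simulation in Section 6, and the fact that the general model simulates probabilistic and classical-head machines [YS].

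**Remark.** The argument for (a) also determines the probabilistic space complexity of the language used in [YS]:

$$L_{NH}=\{a^xba^{y_1}b\cdots a^{y_t}b:\ x,y_i\ge1,\ x=y_1+\dots+y_j\text{ for some }j\}.$$

Take the prefixes $a^xb$ with $1\le x\le k$. For each $S\subseteq\{1,\dots,k\}$, take the suffix whose partial sums are $S\cup\{k+1\}$. These suffixes shatter the $k$ prefixes, and all the strings have length $O(k)$. So $L_{NH}\notin\mathrm{PrSPACE}(s)$ for every $s=o(\log n)$. This improves the $o(\log\log n)$ bound of [FK] and matches their deterministic upper bound.

## 8. What remains open

The padding in Theorem 1(b) is computable in polynomial time, and I do not know whether logspace suffices. Theorem 2(b) does not exclude recognition of $L^\ast$ with restricted measurements in exponential time. Finally, the upper bounds use the superposed head essentially, so they do not give polynomial-time quantum advantage in the classical-head model of [S1].
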